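\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Harmonic functions in convex cylinders]{On the decay and growth of harmonic functions in convex cylinders}
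\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{\emph{Primary.} 31B05, 35B53. \emph{Secondary.} 32U05, 35A35, 52A20.}
\keywords{Phragm\'en--Lindel\"of theorems; harmonic functions in cylinders; plurisubharmonic minorants; weighted Runge approximation}

\begin{document}

\begin{abstract}
We determine the fastest double exponential decay of a non-zero harmonic function in a half-cylinder over an arbitrary bounded convex base, and the slowest double exponential growth of a non-constant entire harmonic function that is bounded outside it. The two critical exponents coincide and are given by a plurisubharmonic extremal problem for the support function of the base. Already in $\R^3$, they can differ from the values given by the inradius and by the width.
\end{abstract}

\maketitle

\section{Introduction}

How fast can a solution of an elliptic equation decay along an unbounded domain, and how slowly can it grow there while remaining bounded elsewhere? These questions originate in the work of Phragm\'en, Lindel\"of, Mittag-Leffler, and Carleman. For holomorphic functions and a half-strip of width $w$, the critical rates are $\exp(-e^{\mu x})$ and $\exp(e^{\mu x})$, with the same exponent $\mu=\pi/w$.

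Far less is known for harmonic functions in a half-cylinder $(0,\infty)\times D$, where $D\subset\R^d$ and $d\geq2$. Conformal maps are no longer available, and since no homogeneous boundary condition is imposed, neither are eigenfunction expansions. Both questions were taken up in $\R^3$ in the 1960s. Growth theorems were obtained by Evgrafov and Chegis \cite{EC} for circular cylinders and by Chegis \cite{Ch} for rectangular ones; see also Leont'ev \cite{Le}. Arshon and Evgrafov studied the growth of functions with bounded Cauchy data \cite{AE1,AE3} and constructed an entire harmonic function that is bounded outside a circular cylinder \cite{AE2}. The decay problem was investigated by Arshon and Iglitskii \cite{AI} and by Arshon \cite{A1,A2}, who also treated solids of revolution.

Suppose that $D$ is convex, with inradius $r(D)$ and minimal width $w(D)$. Comparison with an inscribed circular cylinder and a circumscribed slab places the critical exponents between $\pi/w(D)$ and $\pi/(2r(D))$. These bounds agree for centrally symmetric bases, but not, for instance, for triangles. As far as we know, the exponents have not been determined for any base with $w(D)>2r(D)$. (We did not have access to the full texts of the papers just cited, and we use no result from them.)

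In this paper we solve both problems for all bounded convex bases in all dimensions. Write $h_D(\xi)=\sup_{y\in D}\xi\cdot y$ and $z\cdot z=z_1^2+\dots+z_d^2$. Let $\rho(D)$ be the supremum of all $T\geq0$ for which
\[
h_D(\Im z)-T\,\bigl|\Im\sqrt{z\cdot z}\bigr|
\]
has a plurisubharmonic minorant, not identically $-\infty$, on $\{z\in\C^d: z\cdot z\notin(-\infty,0]\}$. Our main result, Theorem \ref{main}, contains the following statement. Points of $\R\times\R^d$ are written $(x,y)$.

\begin{theorem}\label{intro}
Let $D\subset\R^d$, $d\geq2$, be non-empty, bounded, open, and convex, and let $\mu>0$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item There is a harmonic function $u\not\equiv0$ on $(0,\infty)\times D$ such that, for every compact $K\subset D$,
\[
\sup_{y\in K}|u(x,y)|=O(\exp(-e^{\mu x})),\qquad x\to+\infty.
\]
\item Every harmonic function $v$ on $\R^{1+d}$ that satisfies $|v|\leq C\exp(e^{\mu x})$ and is bounded outside $[0,\infty)\times K$, for some compact $K\subset D$, is constant.
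\item $2\mu\rho(D)\leq\pi$.
\end{enumerate}
\end{theorem}

The next theorem shows that neither of the two classical bounds is the answer in general.

\begin{theorem}\label{geometry}
The quantity $\rho$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $r(D)\leq\rho(D)\leq w(D)/2$, and $\rho(D)=r(D)$ if and only if $w(D)=2r(D)$.
\item Let $g$ be an odd real polynomial on $\R^d$. For small $\eps>0$, the set $D$ of constant width $2$ with $h_D=1+\eps g$ on the unit sphere has $\rho(D)=1$.
\item For all large odd $k$, the planar set $D_k$ of constant width $2$ with
\[
h_{D_k}(\cos a,\sin a)=1+k^{-2}\cos ka
\]
has $r(D_k)<\rho(D_k)<1$.
\item If $4$ divides $d$, there is $D\subset\R^d$ with $w(D)\geq\frac16\sqrt d\,\rho(D)$.
\end{enumerate}
\end{theorem}

Thus the inscribed circular cylinder never gives the sharp exponent when the two classical bounds differ. By (c), a harmonic function in a convex cylinder in $\R^3$ can decay with a larger exponent than is possible in any slab containing the cylinder. The order $\sqrt d$ in (d) is optimal, since $w(D)\leq2\sqrt{d+1}\,r(D)$ by Steinhagen's theorem \cite{St}.

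The proof of Theorem \ref{intro} rests on two approximation results. Above the critical exponent, we push the pole of the Newton kernel to infinity inside the cylinder, with sharp control of the growth. Quantitative pole pushing for harmonic functions goes back to Mergelyan \cite{Me}. Below the critical exponent, Poletsky's discs \cite{Po} yield a weighted a priori estimate for $\Delta$, and from it a Runge theorem for rapidly decaying harmonic functions. The use of plurisubharmonic functions on the characteristic variety is in the tradition of H\"ormander \cite{Ho73}.

Section \ref{prelim} collects the basic properties of $\rho$ and the facts from complex analysis that we need. In Section \ref{results} we state the main result and prove Theorem \ref{geometry}. The two approximation results are shown in Sections \ref{pushing} and \ref{runge}, and the main result is deduced from them in Section \ref{proof}.

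\section{Preliminaries}\label{prelim}

Throughout, $d\geq2$, and a \emph{base} is a non-empty bounded open convex subset of $\R^d$. Plurisubharmonic (psh) functions are not identically $-\infty$, and \emph{homogeneous} means positively homogeneous of degree one. We fix $\theta\in C^\infty(\R)$ with $0\leq\theta\leq1$, $\theta=1$ on $(-\infty,0]$, and $\theta=0$ on $[1,\infty)$. The constant $C$ may change from line to line.

\subsection{The complexified Euclidean norm}
Let $\C_+$ be the open right half-plane and put
\[
\Omega=\{z\in\C^d:z\cdot z\notin(-\infty,0]\},\qquad Q=\{\omega\in\C^d:\omega\cdot\omega=1\}.
\]
On $\Omega$ we write
\[
s=s(z)=\sqrt{z\cdot z}=\sigma+i\tau,\qquad\sigma>0.
\]
The functions $\sigma$ and $\tau$ are pluriharmonic, $s(\xi)=|\xi|$ for $\xi\in\R^d\setminus\{0\}$, and $e^{\pm(sx+iz\cdot y)}$ is harmonic in $(x,y)$. The connected group $SO(d,\C)$ acts transitively on $Q$, and $(s,\omega)\mapsto s\omega$ maps $\C_+\times Q$ biholomorphically onto $\Omega$. In particular, $\Omega$ is a pseudoconvex domain.

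From $|s|\leq|z|$ and $\sigma^2-\tau^2=|\Re z|^2-|\Im z|^2$ we get
\begin{equation}\label{basic}
\sigma\leq|\Re z|,\qquad|\tau|\leq|\Im z|,\qquad|z|\leq2|\Im z|+\sigma.
\end{equation}
We shall also use the elementary inequalities
\begin{gather}
\sigma\log|s|\leq\Re(s\log s)+\tfrac\pi2|\tau|\leq\sigma\log|s|+\sigma,\label{stirling}\\
Xt-\kappa t\log(t/\lambda)\leq\kappa\lambda e^{X/\kappa},\qquad t,\kappa,\lambda>0,\ X\in\R.\label{young}
\end{gather}

\subsection{The plurisubharmonic inradius}

\begin{definition}
For a base $D$ and $T\geq0$, set $\Phi_{D,T}(z)=h_D(\Im z)-T|\tau|$. The \emph{plurisubharmonic inradius} of $D$ is
\[
\rho(D)=\sup\{T\geq0:\Phi_{D,T}\text{ has a psh minorant on }\Omega\}.
\]
\end{definition}

The function $\rho$ is monotone, and $\rho(tD)=t\rho(D)$ for $t>0$. It is translation invariant, because translating $D$ adds a pluriharmonic function to $\Phi_{D,T}$. Our first lemma improves an arbitrary minorant to one with a good lower bound.

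\begin{lemma}\label{minorant}
Let $0\in D$ and $0<T<\rho(D)$. There are a homogeneous psh function $P$ on $\Omega$ and constants $c,C_0>0$ such that
\[
c|z|-T|\tau|-C_0\sigma\leq P(z)\leq\Phi_{D,T}(z),\qquad z\in\Omega.
\]
For each $\omega\in Q$, the function $s\mapsto P(s\omega)$ is subadditive on $\C_+$.
\end{lemma}

\begin{proof}
A homogeneous subharmonic function on $\C_+$ is convex, since its distributional Hessian annihilates the radial direction and has non-negative trace. It is therefore subadditive. This will give the last assertion.

Fix $T_1\in(T,\rho(D))$ and let $E$ be the largest psh minorant of the continuous function $\Phi_{D,T_1}$. It is homogeneous, because $\Phi_{D,T_1}$ is. As $(0,\infty)$ is not polar in $\C_+$, we have $E|_Q\not\equiv-\infty$, so $E|_Q$ is locally integrable. Let $E_1(z)$ be the average of $E(gz)$ against a smooth probability density on $SO(d,\C)$ supported in $\|g-I\|\leq\eps$. Then $E_1$ is psh and homogeneous. It is locally bounded on $Q$, since the maps $g\mapsto g\omega$ are submersions. Moreover, $E_1\leq\Phi_{D,T_1}+C\eps|z|$. By \eqref{basic} and $0\in D$, for small $\eps$ the function
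\[
E_2=(T/T_1)E_1-\sigma
\]
is a minorant of $\Phi_{D,T}$. Subadditivity gives $E_2(s\omega)\geq2\sigma E_2(\omega)-E_2(\bar s\omega)$. If $z=s\omega$ and $\sigma\geq\delta|z|$, then $|\omega|\leq1/\delta$. Hence, for every $\delta>0$,
\begin{equation}\label{thick}
E_2(z)\geq-C_\delta\,\sigma\qquad\text{whenever }\sigma\geq\delta|z|.
\end{equation}

It remains to raise $E_2$ where $\sigma/|z|$ is small. We may assume $B(0,2\eps)\subset D$. Put $\eta=\eps/(4T)$ and
\[
P_1=\eps|z|-T(\tau^2+\eta^2|z|^2)^{1/2}+A\sigma^2/|z|.
\]
Regard $s$ and $z$ for a moment as independent variables, and consider the compact set where $\sigma=0$, $|\tau|\leq1$, $|z|=1$. There the Levi form of the first two terms is at least $(\eps/4-T\eta/2)|v|^2=\eps|v|^2/8$ on vectors $(0,v)\in\C\times\C^d$, and the Levi form of the last term is $A|\mathrm ds|^2/2$. For large $A$ their sum is positive definite on this set, hence on a neighbourhood of it. By homogeneity, after substituting $s=s(z)$, the function $P_1$ is psh on $\{z\in\Omega:\sigma<2\delta|z|\}$ for some $\delta>0$. On all of $\Omega$,
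\[
\tfrac34\eps|z|-T|\tau|\leq P_1\leq\Phi_{D,T}+(A+\eps)\sigma.
\]
By \eqref{thick}, there is $C_0\geq A+\eps$ such that $P_1-C_0\sigma\leq E_2$ wherever $\sigma\geq\delta|z|$. The function $P=\max(E_2,P_1-C_0\sigma)$ has the required properties.
\end{proof}

Holomorphic curves in $Q$ give upper bounds for $\rho$.

\begin{lemma}\label{curve}
Let $\omega\colon\C_+\to Q$ be holomorphic, with $\omega(s)$ and $s\omega'(s)$ bounded. If its boundary values satisfy $h_D(\tau\Re\omega(i\tau))\leq T_0|\tau|$ for all real $\tau\neq0$, where $T_0\geq0$, then $\rho(D)\leq T_0$.
\end{lemma}

\begin{proof}
Suppose that $T_0<T<\rho(D)$. By Lemma \ref{minorant} and a translation, $\Phi_{D,T}$ has an everywhere finite psh minorant $P$. The map $s\mapsto s\omega(s)$ is Lipschitz, so
\[
P(s\omega(s))-C\sigma\leq-(T-T_0)|\tau|,\qquad s\in\C_+.
\]
The left side is subharmonic and bounded above, while the Poisson integral of $-|\tau|$ is $-\infty$. This contradicts the finiteness of $P$.
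\end{proof}

If $B(0,r)\subset D$, then $\Phi_{D,r}\geq0$ by \eqref{basic}. If $D\subset\{|\ee\cdot y|<w/2\}$ for a real unit vector $\ee$, then Lemma \ref{curve} applies to $\omega\equiv\ee$. Therefore
\begin{equation}\label{bounds}
r(D)\leq\rho(D)\leq w(D)/2.
\end{equation}
Comparison with dilates of $D$ now shows that $\rho(D')<\rho(D)$ for $D'\Subset D$, and that $\rho(D+B(0,\eps))\to\rho(D)$ as $\eps\to0$.

\subsection{Analytic discs and the \texorpdfstring{$\db$}{d-bar}-equation}
We rely on two well-known theorems.

\begin{theorem}[Poletsky \cite{Po}]\label{poletsky}
Let $\Psi$ be a continuous real function on a domain $G\subset\C^d$. For $z\in G$, take the infimum of $\frac1{2\pi}\int_0^{2\pi}\Psi(\gamma(e^{it}))\dd t$ over all maps $\gamma$ into $G$ that are holomorphic near the closed unit disc and satisfy $\gamma(0)=z$. The resulting function is either a psh minorant of $\Psi$ or identically $-\infty$.
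\end{theorem}

\begin{theorem}[{H\"ormander \cite[Theorem 4.4.2]{HoSCV}}]\label{hormander}
Let $\psi$ be psh on a pseudoconvex domain $G\subset\C^d$ and let $f$ be a $\db$-closed $(0,1)$-form with $\int_G|f|^2e^{-2\psi}<\infty$. Then $\db g=f$ has a solution with
\[
\int_G|g|^2e^{-2\psi}(1+|z|^2)^{-2}\leq\int_G|f|^2e^{-2\psi}.
\]
\end{theorem}

We also need a maximum principle for almost holomorphic functions.

\begin{lemma}\label{maxp}
Let $G\subset\C$ be an open disc or rectangle, let $\varphi\in C^1(\overline G)$, and let $H\in C(\overline G)$ be real and harmonic in $G$. If $|\varphi|\leq ae^H$ on $\partial G$ and $|\db\varphi|\leq be^H$ in $G$, then $|\varphi|\leq(a+4b\operatorname{diam}G)e^H$ in $G$.
\end{lemma}

\begin{proof}
Take $k$ holomorphic in $G$ with $|k|=e^{-H}$. The Cauchy transform $U$ of $1_Gk\db\varphi$ satisfies $|U|\leq2b\operatorname{diam}G$ in $G$. Apply the maximum principle to the holomorphic function $k\varphi-U$.
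\end{proof}

\section{Decay and growth of harmonic functions in convex cylinders}\label{results}

In this section we state the main result, and then compare $\rho$ with the inradius and the width. Let $\cH_\mu(D)$ be the space of harmonic functions $u$ on $\R\times D$ such that
\[
\sup_{y\in K}|u(x,y)|=O(\exp(-ae^{\mu x})),\qquad x\to+\infty,
\]
for all $a>0$ and all compact $K\subset D$.

\begin{theorem}\label{main}
Let $D$ be a base and let $\mu>0$. Statements (i), (ii), and (iii) of Theorem \ref{intro} are equivalent to each other and to
\begin{enumerate}[label=(\roman*),start=4]
\item $\cH_\mu(D)\neq\{0\}$.
\end{enumerate}
\end{theorem}

Away from the critical exponent, the conditions may be imposed up to the boundary.

\begin{corollary}\label{uniform}
Let $Z=(0,\infty)\times D$. Both of the following statements are true if $2\mu\rho(D)<\pi$, and both are false if $2\mu\rho(D)>\pi$.
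\begin{enumerate}[label=(\alph*)]
\item There is a harmonic function $u\not\equiv0$ on $Z$ with $|u|\leq\exp(-e^{\mu x})$.
\item If $v\in C^1(\overline Z)$ is harmonic in $Z$, $|v|\leq C\exp(e^{\mu x})$, and $|v|+|\nabla v|$ is bounded on $\partial Z$, then $v$ is bounded.
\end{enumerate}
\end{corollary}

These two results are proved in Section \ref{proof}, independently of the rest of the present section, which establishes Theorem \ref{geometry}. We begin with a lower bound for $\rho$.

\begin{lemma}\label{perturb}
For every odd real polynomial $g$ on $\R^d$ there is $\eps_0>0$ with the following property: if $0<\eps<\eps_0$ and $h_D\geq1+\eps g$ on the unit sphere, then $\rho(D)\geq1$.
\end{lemma}

\begin{proof}
Write $\omega=z/s$ and set
\[
P_0(z)=\frac1{4\pi}\int_0^\infty\log^+\frac{t^2+|z|^2}{16|t+s|^2}\dd t.
\]
This function is psh and homogeneous. Since $|t+s|^2\geq t^2+|s|^2$, it vanishes for $|\omega|\leq4$. Since $\int_0^\infty\log(1+|z|^2/t^2)\dd t=\pi|z|$, it is at most $|z|/4$. If $|\omega|>8$ and $t<|s|$, the integrand is positive and its Levi form is at least $t^2(t^2+|z|^2)^{-2}|v|^2$. Thus the Levi form of $P_0$ is at least $c|v|^2/|z|$ on $\{8<|\omega|<11\}$, for some $c>0$.

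The function $\theta(|\omega|-9)\Im(sg(\omega))$ is pluriharmonic outside $\{9\leq|\omega|\leq10\}$, and its second derivatives are $O(1/|z|)$. Hence
\[
P=P_0+\eps\,\theta(|\omega|-9)\Im(sg(\omega))
\]
is psh for small $\eps$. It suffices to show that $P\leq\Phi_{D,1}+C\sigma$.

If $|\omega|\geq4$, then $|s|\leq|z|/4$, and $2|\Im z|^2=|z|^2-\Re s^2$ gives $|\Im z|\geq2|z|/3$. With $C_g$ depending only on $g$, we get for small $\eps$
\[
P\leq(\tfrac14+C_g\eps)|z|\leq(\tfrac5{12}-C_g\eps)|z|\leq\Phi_{D,1}.
\]
If $|\omega|\leq4$, write $\Re\omega=\lambda\ee$ with $|\ee|=1$ and $\lambda=(1+|\Im\omega|^2)^{1/2}$. As $g$ is odd,
\[
\Phi_{D,1}\geq(\lambda-1)|\tau|+\eps\tau\lambda g(\ee)-C\sigma,\qquad P\leq\eps\tau\Re g(\omega)+C\sigma.
\]
As $g$ is real, $\Re g(\omega)-g(\Re\omega)=O(|\Im\omega|^2)$, so $|\Re g(\omega)-\lambda g(\ee)|\leq C_g(\lambda-1)$. The desired inequality follows once $C_g\eps\leq1$.
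\end{proof}

\begin{proof}[Proof of Theorem \ref{geometry}(a) and (b)]
Part (b) follows from Lemma \ref{perturb} and \eqref{bounds}. For (a), it remains to show that $w(D)>2r(D)$ implies $\rho(D)>r(D)$. Normalize so that $r(D)=1$ and $B(0,1)\subset D$. The compact set $\Sigma=\{|\ee|=1:h_D(\ee)=1\}$ is then disjoint from $-\Sigma$. Approximating the function equal to $\mp1$ on $\pm\Sigma$ and taking the odd part, we find an odd real polynomial $g$ that is negative on $\Sigma$. For small $\eps>0$ we have $h_D>1+\eps g$ on the whole unit sphere. So Lemma \ref{perturb} applies to $tD$ for some $t<1$, and $\rho(D)\geq1/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geometry}(c)]
The function $h(a)=1+k^{-2}\cos ka$ satisfies $h+h''>0$ and, for odd $k$, $h(a)+h(a+\pi)=2$. So $D_k$ is a base of constant width $2$. By (a), it is enough to prove that $\rho(D_k)<1$ for large odd $k$. Suppose instead that $\rho(D_k)=1$ for infinitely many odd $k$.

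\emph{Step 1: a Poisson inequality.} Fix such a $k$ and $T\in(0,1)$, and take $P$ from Lemma \ref{minorant}. Put $\omega(\alpha)=(\cos\alpha,\sin\alpha)$ and $q(\alpha)=P(\omega(\alpha))$. The function $q$ is subharmonic and $2\pi$-periodic on $\C$. Split $s=(\sigma-\eps)+(\eps+i\tau)$, use subadditivity, and let $\eps\to0$. This gives
\begin{equation}\label{split}
P(s\omega(\alpha))\leq\sigma q(\alpha)+\varphi(\tau,\alpha)+(1-T)|\tau|,
\end{equation}
where
\[
\varphi(\tau,a+ib)=(|\tau|+\tau k^{-2}\cos ka)\cosh b-|\tau|.
\]
Subtracting a multiple of $\sigma$ from $P$ preserves \eqref{split}, so we may assume that $\max_\R q=0$. The function $m(b)=\max_{|\Im\alpha|\leq b}q$ is convex, whence $0\leq m(b)\leq b\,m(1)$ for $0\leq b\leq1$.

Let $a\in\R$, and let $\beta$ be holomorphic near $\overline{\C_+}$ with $|\beta(s)|\leq B/(1+|s|)$. Then
\[
E(s)=\varphi(\tau,a+\beta(s))-\varphi(\tau,a)
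\]
is continuous and bounded by a constant $C_B$, and $\varphi(\tau,a)$ is linear in $\tau$. For $R\geq\max(B,2)$, consider the subharmonic function
\[
P\bigl(s\,\omega(a+\beta(s))\bigr)-\varphi(\tau,a)-\sigma\,m(B/R)
\]
on $\C_+\cap\{|s|<R\}$. By \eqref{split}, its upper limits on the boundary are at most $E+(1-T)R$. The harmonic measure of this half-disc at $s=1$ differs from that of $\C_+$ by a measure of total variation $\eps(R)$, where $\eps(R)\to0$ as $R\to\infty$. Therefore
\begin{equation}\label{poisson}
q(a+\beta(1))\leq\frac1\pi\int_\R\frac{E(i\tau)}{1+\tau^2}\dd\tau+\frac BR\,m(1)+C_B\eps(R)+(1-T)R.
\end{equation}
Taking $\beta=2ib/(1+s)$ with $|b|\leq1$, $B=3$, and $R=6$, we get $m(1)\leq m(1)/2+C$. So $m(1)$ is bounded independently of $T$. For given $k$ and $B$, the last three terms of \eqref{poisson} can thus be made arbitrarily small by choosing first $R$ and then $T$.

\emph{Step 2: the choice of $\beta$.} For $L\geq1$ let
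\[
g_L(s)=\frac1L\int_{e^{-2L}}^{e^{-L}}\frac{\mathrm dt}{t(s+t)}.
\]
On $\overline{\C_+}\setminus\{0\}$ we have $|g_L(s)|\leq\min(e^{2L},1/|s|)$, and $g_L(s)\to1/s$ as $L\to\infty$. Moreover, $0\leq\Re g_L(i\tau)\leq\pi/(2L|\tau|)$ and $\int_\R\Re g_L(i\tau)\dd\tau=\pi$. Hence
\begin{equation}\label{cheap}
\int_\R|\tau|(\Re g_L(i\tau))^2\dd\tau\leq\frac{\pi^2}{2L}.
\end{equation}
For real $\vartheta$ and $b$, put $\gamma=ib\,g_L/g_L(1)$, $\beta=\gamma/k$, and $a=\vartheta/k$. If $k\geq\max(3,\sup|\gamma|)$, then
\[
k^2E(i\tau)\leq|\tau|(\Im\gamma(i\tau))^2+\tau\bigl(\cos(\vartheta+\Re\gamma(i\tau))-\cos\vartheta\bigr).
\]
The right side does not depend on $k$, and its second term is bounded by $2|b|$. By \eqref{cheap} and dominated convergence, its integral against $\mathrm d\tau/(\pi(1+\tau^2))$ tends, as $L\to\infty$, to
\[
A(\vartheta+ib)=\frac1\pi\int_\R\frac{\tau(\cos(\vartheta+b/\tau)-\cos\vartheta)}{1+\tau^2}\dd\tau=-\operatorname{sgn}(b)(1-e^{-|b|})\sin\vartheta.
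\]
The convergence is uniform for $\vartheta\in\R$ and bounded $b$.

\emph{Step 3: passage to the limit.} Given $n\geq1$, choose successively $L$, $k$, $R$, and $T$. By Steps 1 and 2, we can arrange that the subharmonic function $q_n(\alpha)=k^2q(\alpha/k)$ satisfies
\[
q_n\leq A+1/n\quad\text{on }|\Im\alpha|\leq n,\qquad\max_\R q_n=0.
\]
After a translation by a multiple of $2\pi$, the maximum is attained in $[0,2\pi]$. By the compactness theorem for subharmonic functions and Hartogs' lemma \cite[Theorem 4.1.9]{HoI}, a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $q_\infty\leq A$ on $\C$ with $\max_{[0,2\pi]}q_\infty\geq0$. Being bounded above, $q_\infty$ is constant. Thus $q_\infty\leq\inf A=-1$, a contradiction.
\end{proof}

The following example proves Theorem \ref{geometry}(d).

\begin{example}
Let $d=4n$ and $\gamma(t)=n^{-1/2}(\cos kt,\sin kt)_{k=1}^n$, so that $\gamma(t)\cdot\gamma(t)=1$ for $t\in\C$. Set
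\[
V=\{v\in\R^{2n}:v\cdot\gamma(t)<1\text{ for all }t\in\R\}.
\]
Via $v\mapsto1-v\cdot\gamma$, the set $\overline V$ corresponds to the non-negative trigonometric polynomials of degree at most $n$ and mean $1$. In particular, $V$ is a base. Given a unit vector $\ee$, write $\sqrt n\,\ee\cdot\gamma=\Re p$, where $p=\sum_{k=1}^nc_ke^{ikt}$ and $\sum|c_k|^2=1$. The polynomials $|1\pm p|^2/2$ have mean $1$ and differ by $2\Re p$. Hence $\overline V-\overline V\supset B(0,2\sqrt n)$.

Let $\eta=\pi/(2n)$. For real $t$ we have $\gamma(t\pm i\eta)=(\mathsf C\pm i\mathsf S)\gamma(t)$. Here $\mathsf C$ acts on the $k$th coordinate plane as $\cosh k\eta$, and $\mathsf S$ acts as $\sinh k\eta$ times the rotation by $\pi/2$. The linear map
\[
\mathsf L(y',y'')=(\sqrt2\,\mathsf Cy'-\mathsf S^{\mathsf T}y'',\,-\sqrt2\,\mathsf Cy'-\mathsf S^{\mathsf T}y'')
\]
of $\R^{2n}\times\R^{2n}$ is invertible, with norm at most $2\cosh(\pi/2)<6$. So $D=\mathsf L^{-1}(V\times V)$ is a base with $\overline D-\overline D\supset B(0,\sqrt n/3)$, that is, $w(D)\geq\sqrt d/6$.

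On the other hand, $\omega(s)=(\sqrt2\,\gamma,i\gamma)(n^{-1}\log s)$ takes values in $Q$, and $\omega(s)$ and $s\omega'(s)$ are bounded on $\C_+$. With $t=n^{-1}\log|\tau|$ and $\pm$ the sign of $\tau$,
\[
\tau\Re\omega(i\tau)\cdot y=|\tau|\,\gamma(t)\cdot(\pm\sqrt2\,\mathsf Cy'-\mathsf S^{\mathsf T}y'')\leq|\tau|,\qquad y\in D.
\]
Lemma \ref{curve} gives $\rho(D)\leq1$.
\end{example}

\begin{remark}
By Theorem \ref{geometry}(b) and (c), the widths of $D$ in all directions do not determine the critical exponent. We have no closed formula for $\rho(D)$ in general. For an equilateral triangle, for example, our results give $r(D)<\rho(D)\leq3r(D)/2$.
\end{remark}

\section{Pole pushing with sharp growth}\label{pushing}

Let $\cN$ be the Newton kernel of $\R^{1+d}$, normalized by $\Delta\cN=-\delta_0$. The goal of this section is the following approximation result.

\begin{theorem}\label{push}
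Let $0\in D$ and $2\mu\rho(D)>\pi$. There are $L>0$ and a compact convex neighbourhood $K\subset D$ of $0$ with the following property. For every $\eps>0$ there is a harmonic function $v$ on $\R^{1+d}$ such that $|v|\leq C_\eps\exp(e^{\mu x})$ everywhere and
\[
|\cN-v|\leq\eps\qquad\text{outside }[-L,\infty)\times K.
\]
\end{theorem}

We shall obtain $v$ by inserting a holomorphic cut-off into the Fourier representation of $\cN$.

\begin{lemma}\label{cutoff}
Under the hypotheses of Theorem \ref{push}, there are $\kappa>1/\mu$, constants $L,B,\eta,C>0$, and a compact convex neighbourhood $K\subset D$ of $0$ such that for every $\lambda\geq1$ some holomorphic function $F$ on $\Omega$ satisfies
\begin{equation}\label{F1}
|1-F(z)|\leq C\lambda^{-1}\exp\bigl(h_K(\Im z)+L\sigma-\eta|z|\bigr),\qquad z\in\Omega,
\end{equation}
and, for all $X\geq B$ and all real $\xi$ with $|\xi|\geq2\lambda+1$,
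\begin{equation}\label{F2}
|F(\xi)|\leq C|\xi|^{5d+2}\exp\bigl((B-X)|\xi|+X+\kappa\lambda e^{X/\kappa}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Choose a base $D_0\Subset D$ containing $0$, and $T$ with $\pi/(2\mu)<T<\rho(D_0)$. Put $\kappa=2T/\pi$ and $h_0=h_{D_0}$. Take $P,c,C_0$ from Lemma \ref{minorant} for $D_0$ and $T$, let $B=C_0+2\kappa$, and define the psh function
\[
\psi=P-\kappa\Re\bigl(s\log(s/\lambda)\bigr)+B\sigma.
\]
By \eqref{stirling} and \eqref{young}, $\psi\geq c|z|$ where $|s|\leq2\lambda$, and for every $X\in\R$,
\begin{equation}\label{psi}
\psi\leq h_0(\Im z)+(B-X)\sigma+\kappa\lambda e^{X/\kappa}\qquad\text{on }\Omega.
\end{equation}

Let $\chi=\theta(|s|/\lambda-1)$. The form $s^{-4d}\db\chi$ is $\db$-closed, is supported where $\lambda\leq|s|\leq2\lambda$, and has norm at most $C|z|$. Theorem \ref{hormander} provides a solution of $\db g=s^{-4d}\db\chi$ with
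\[
\int_\Omega|g|^2e^{-2\psi}(1+|z|^2)^{-2}\leq C\int_{|z|\geq\lambda}|z|^2e^{-2c|z|}\leq Ce^{-c\lambda}.
\]
The function $F_0=\chi-s^{4d}g$ is holomorphic on $\Omega$.

For $z\in\Omega$ put $m=\min(1,\sigma)$, and let $B_z$ be the ball with centre $z$ and radius $m^2/(4+4|z|)$. For $z'\in B_z$ we have $|z'\cdot z'-z\cdot z|\leq m^2/2$. Consequently $z'\in\Omega$ and $|s(z')-s(z)|\leq m/2$. By \eqref{psi}, the quadratic mean of $g$ over $B_z$ is at most
\begin{equation}\label{mean}
Cm^{-2d}(1+|z|)^{d+2}\exp\bigl(h_0(\Im z)+(B-X)\sigma+|X|+\kappa\lambda e^{X/\kappa}-c\lambda/2\bigr).
\end{equation}
If $\xi$ is real and $|\xi|\geq2\lambda+1$, then $g=-s^{-4d}F_0$ is holomorphic on $B_\xi$. So \eqref{mean} gives \eqref{F2} for $F_0$.

Next, fix $X<0$ with $\kappa e^{X/\kappa}\leq c/4$ and put $L_0=B-X$. Apply the mean value inequality on $B_z$ to the holomorphic function
\[
s^{-4d}(1-F_0)=s^{-4d}(1-\chi)+g.
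\]
The first summand is at most $(1+|z|)/\lambda$ in modulus on $B_z$. Since $h_0\geq0$, we obtain
\begin{equation}\label{F0}
|1-F_0(z)|\leq C\lambda^{-1}|s|^{4d}m^{-2d}(1+|z|)^{d+2}e^{h_0(\Im z)+L_0\sigma}.
\end{equation}

To remove the factor $m^{-2d}$, take $\eta\in(0,1)$ and set
\[
z_*=\Bigl(1+\frac\eta{1+s}\Bigr)z,\qquad F(z)=F_0(z_*).
\]
Then $z_*\in\Omega$ and $|z_*-z|\leq\eta|z|$. The number $s_*=s(z_*)=s+\eta s/(1+s)$ satisfies
\[
|s_*|\leq2|s|,\qquad\tfrac14\eta\min(1,|s|)^2\leq\Re s_*\leq\sigma+1.
\]
With $R=\sup_D|y|$, it follows from \eqref{F0} that
\[
|1-F(z)|\leq C_\eta\lambda^{-1}(1+|z|)^{5d+2}e^{h_0(\Im z)+R\eta|z|+L_0\sigma}.
\]
By \eqref{basic}, this implies \eqref{F1} with $K=\overline{D_0}+\overline B(0,2(R+2)\eta)$ and $L=L_0+(R+2)\eta$. We fix $\eta$ so small that $K\subset D$. For real $\xi$, the point $\xi_*$ is real and $|\xi|\leq|\xi_*|\leq|\xi|+1$, so \eqref{F2} passes from $F_0$ to $F$.
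\end{proof}

\begin{proof}[Proof of Theorem \ref{push}]
With $F$ as in Lemma \ref{cutoff}, define
\[
v(x,y)=\frac1{(2\pi)^d}\int_{\R^d}F(\xi)e^{|\xi|x+i\xi\cdot y}\frac{\mathrm d\xi}{2|\xi|}.
\]
Use \eqref{F1} for $|\xi|\leq2\lambda+1$, and \eqref{F2} with $X=\max(x,0)+B+1$ for the remaining $\xi$. This shows that $v$ is harmonic on $\R^{1+d}$ and that $|v|\leq C_\lambda\exp(C_\lambda e^{x/\kappa})$. As $1/\kappa<\mu$, the function $v$ has the required growth.

For $x<0$, the same integral with $F$ replaced by $1$ represents $\cN$. Fix a unit vector $\ee\in\R^d$ and substitute $\xi=\xi'+|\xi'|\sinh(t)\,\ee$, where $\xi'\perp\ee$. Then $\mathrm d\xi/|\xi|=\mathrm dt\dd\xi'$. For $0\leq\beta<\pi/2$, consider
\[
I_\beta(x,y)=\frac1{2(2\pi)^d}\int_{\ee^\perp}\int_\R(1-F(z))e^{sx+iz\cdot y}\dd t\dd\xi',\qquad z=\xi'+|\xi'|\sinh(t+i\beta)\,\ee.
\]
Thus $I_0=\cN-v$ for $x<0$. Writing $p=|\xi'|\cosh t$, we have
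\[
s=|\xi'|\cosh(t+i\beta),\qquad\sigma=p\cos\beta,\qquad\Im z=p\sin\beta\,\ee,
\]
and $|z|\geq p$ by \eqref{basic}. By \eqref{F1}, the integrand is at most $C\lambda^{-1}e^{-\eta p}$ in modulus on the half-space
\[
U_{\ee,\beta}=\{(x,y):(x+L)\cos\beta+(h_K(\ee)-\ee\cdot y)\sin\beta<0\}.
\]
Hence $I_\beta$ is harmonic on $U_{\ee,\beta}$ and bounded there by $C\lambda^{-1}\int e^{-\eta|\xi|}|\xi|^{-1}\dd\xi$. The last integral is finite because $d\geq2$.

If $x<-L$ and $\ee\cdot y>h_K(\ee)$, Cauchy's theorem in the variable $t$ gives $I_\beta=I_0$. Since $0\notin U_{\ee,\beta}$, analytic continuation shows that $\cN-v=I_\beta$ on all of $U_{\ee,\beta}$. These half-spaces cover the complement of $[-L,\infty)\times K$. So $|\cN-v|\leq C/\lambda$ there, and it remains to take $\lambda$ large.
\end{proof}

\section{A weighted a priori estimate and Runge approximation}\label{runge}

We now work below the critical exponent and prove the following theorem.

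\begin{theorem}\label{rungethm}
Let $D_1\Subset D_2\subset D_3$ be bases, let $\mu>0$ satisfy $2\mu\rho(D_3)<\pi$, and let $a\geq1$. Every element of $\cH_\mu(D_2)$ is a limit of elements of $\cH_\mu(D_3)$ in the norm
\[
\|u\|_{a,D_1}=\int_{(-a,\infty)\times D_1}|u|\exp(ae^{\mu x}).
\]
\end{theorem}

The first step converts the absence of psh minorants into an estimate for $\db$.

\begin{lemma}\label{key}
Let $T>\rho(D)$ and $\Phi=\Phi_{D,T}$. Suppose that $F\in C^1(\Omega)$ vanishes where $\sigma\leq1$, that $Fe^{-\Phi}$ is bounded, and that $\db F=f\dd\bar s$ with $|f|\leq e^\Phi$. Then $|F(z)|\leq Ce^{C|z|}$, where $C$ depends only on $D$ and $T$.
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1)$ with $\rho(D+B(0,2\eps))<T$. By \eqref{basic}, the function $\Psi=\Phi+\eps|z|$ has no psh minorant. Set
\[
C_1=3\sqrt d\,\bigl(1+\sup_D|y|\bigr)+T,\qquad\delta=\min\Bigl(\frac1{30d},\frac\eps{20C_1}\Bigr),\qquad M=5C_1.
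\]
Let $S=\{z\in\Omega:\sigma\geq\delta|z|\}$. With a constant $A>0$ to be chosen in Case 1, define
\[
\Lambda=\Psi+A\sigma\ \text{ on }S,\qquad\Lambda=\Psi+(A+M)\sigma\ \text{ on }\Omega\setminus S.
\]
The number $N=\sup|F|e^{-\Lambda}$ is finite. We claim that
\begin{equation}\label{gain}
|F(z_0)|e^{-\Lambda(z_0)}\leq N/e+C,\qquad z_0\in\Omega.
\end{equation}
This gives $N\leq2C$ and proves the lemma. We may assume that $\sigma(z_0)\geq1$, so that $\ell=|z_0|\geq1$. Note that $\db(F\circ\gamma)=(f\circ\gamma)\overline{(s\circ\gamma)'}$ for any holomorphic curve $\gamma$.

\emph{Case 1: $z_0\in S$.} By Theorem \ref{poletsky}, each $z\in S$ with $|z|=1$ is the centre of an analytic disc $\gamma$ in $\Omega$ on whose boundary $\Psi$ has mean less than $\Psi(z)-M\sigma(z)-1$. The set of such $z$ is compact. Using small translates of finitely many discs, we can therefore keep all the discs in one compact set $\Omega'\subset\Omega$ and have $|(s\circ\gamma)'|\leq C$. Fix $A$ such that
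\[
\min_{\Omega'}\Psi+A\min_{\Omega'}\sigma\geq\max_{\Omega'}\Phi.
\]
Let $\gamma$ now be $\ell$ times the disc centred at $z_0/\ell$. Let $H$ be the harmonic function on the unit disc with boundary values $(\Psi+(A+M)\sigma)\circ\gamma$. Then $H\geq\Lambda\circ\gamma$ on the circle. By homogeneity and the harmonicity of $\sigma\circ\gamma$, we also have $H\geq\Phi\circ\gamma$ in the disc and $H(0)\leq\Lambda(z_0)-\ell$. Lemma \ref{maxp} yields
\[
|F(z_0)|e^{-\Lambda(z_0)}\leq e^{-\ell}(N+C\ell),
\]
which implies \eqref{gain}.

\emph{Case 2: $z_0\notin S$.} Put $s_0=s(z_0)$ and $b=\delta\ell$, so that $1\leq\Re s_0<b$. The rectangle
\[
G=\{\zeta:\tfrac12<\Re\zeta<2b,\ |\Im(\zeta-s_0)|<4b\}
\]
contains $s_0$, and $|\zeta-s_0|\leq5b\leq\ell/(6d)$ on $\overline G$. Choose a coordinate $c$ of $z_0$ with $|c|\geq\ell/\sqrt d$. Let $\gamma(\zeta)$ be obtained from $z_0$ by replacing this coordinate with
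\[
c\,\bigl(1+(\zeta^2-s_0^2)/c^2\bigr)^{1/2}.
\]
Since $|\zeta^2-s_0^2|\leq3\ell|\zeta-s_0|\leq|c|^2/2$, the map $\gamma$ is holomorphic near $\overline G$. It satisfies $s(\gamma(\zeta))=\zeta$ and $|\gamma(\zeta)-z_0|\leq3\sqrt d\,|\zeta-s_0|\leq\ell/2$. In particular, $|\Psi\circ\gamma-\Psi(z_0)|\leq5C_1b$. Consider the harmonic function
\[
H(\zeta)=\Psi(z_0)+(A+M)\Re\zeta-\frac{C_1}b\Re\bigl((\zeta-s_0)^2\bigr)-b.
\]
Its third term is at least $-4C_1b$ on $\overline G$, so
\begin{equation}\label{H}
H\geq\Psi\circ\gamma+(A+M)\Re\zeta-10C_1b\qquad\text{on }\overline G.
\end{equation}
As $\eps|\gamma|\geq\eps\ell/2\geq10C_1b$, this gives $H\geq\Phi\circ\gamma$ in $G$.

We check that $|F\circ\gamma|\leq Ne^H$ on $\partial G$. On the left side, $F\circ\gamma=0$. On the two horizontal sides, the third term of $H$ is at least $12C_1b$, whence $H\geq\Lambda\circ\gamma$. On the right side, $\gamma$ takes values in $S$ and $M\Re\zeta=10C_1b$, so $H\geq\Lambda\circ\gamma$ by \eqref{H}. Finally, $H(s_0)=\Lambda(z_0)-b$. Lemma \ref{maxp} gives
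\[
|F(z_0)|e^{-\Lambda(z_0)}\leq e^{-b}(N+40b),
\]
and \eqref{gain} follows because $b>1$.
\end{proof}

We write $\widehat\varphi(z)=\int\varphi(y)e^{-iz\cdot y}\dd y$ for the Fourier transform in $y$. For $\varphi\in L^2(D)$, extended by zero,
\begin{equation}\label{uncertainty}
\|\varphi\|_{L^2}\leq C_D\|\widehat\varphi\|_{L^2(|\xi|\geq4)}.
\end{equation}
Indeed, $\varphi\mapsto\widehat\varphi|_{\{|\xi|<4\}}$ is a compact operator and so attains its norm. That norm is smaller than the Plancherel constant, because $\widehat\varphi$ is entire.

\begin{proposition}\label{apriori}
Let $\nu>0$ satisfy $2\nu\rho(D)<\pi$, and put $W_\nu(x)=\exp(3x+e^{\nu x})$. There is $C>0$ such that, for all $\phi\in C_c^\infty(\R\times D)$ and $x\in\R$,
\[
\|\phi(x,\cdot)\|_{L^2}\leq C\exp(Ce^{\nu x})\sup_{\R\times D}\frac{|\Delta\phi|}{W_\nu}.
\]
\end{proposition}

\begin{proof}
Let $f=\Delta\phi$ and assume that $|f|\leq W_\nu$. Then $|\widehat f(t,z)|\leq CW_\nu(t)e^{h_D(\Im z)}$. Put $\kappa=1/\nu$ and fix $T$ with $\rho(D)<T<\pi\kappa/2$. We truncate the Laplace transform at a point depending on $\sigma$, a device from the theory of asymptotically holomorphic functions (cf.\ \cite{BH}):
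\[
J(z)=\int_\R\theta(t-\kappa\log\sigma)\widehat f(t,z)e^{-st}\dd t,\qquad z\in\Omega.
\]
The untruncated integral is zero, since $e^{-st-iz\cdot y}$ is harmonic. So $J$ vanishes when $\sigma$ exceeds a constant depending on $\phi$. For $1\leq\sigma\leq2$ we have $|J|\leq Ce^{h_D(\Im z)}$. Moreover, $\db J=j\dd\bar s$, where
\[
j=-\frac\kappa{2\sigma}\int_\R\theta'(t-\kappa\log\sigma)\widehat f(t,z)e^{-st}\dd t.
\]
Thus $|j|\leq\exp(h_D(\Im z)+C\sigma-\kappa\sigma\log\sigma)$ for $\sigma\geq1$. By \eqref{stirling} and the inequality $\kappa\sigma\log(|s|/\sigma)\leq(\pi\kappa/2-T)|\tau|+C\sigma$,
\[
|e^{\kappa s\log s}|\leq\exp(\kappa\sigma\log\sigma-T|\tau|+C\sigma).
\]
Hence, for a large constant $B$ independent of $\phi$, the function
\[
F=(1-\theta(\sigma-1))\,J\,e^{\kappa s\log s-Bs}
\]
satisfies the hypotheses of Lemma \ref{key}. For real $\xi$ with $|\xi|\geq4$, and with $X=\kappa\log|\xi|$, we conclude that
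\begin{equation}\label{J}
|J(\xi)|\leq Ce^{(C-X)|\xi|}.
\end{equation}

For such $\xi$, the compactly supported function $\widehat\phi(\cdot,\xi)$ solves $\partial_x^2\widehat\phi-|\xi|^2\widehat\phi=\widehat f$. Therefore
\begin{equation}\label{ode}
-2|\xi|\widehat\phi(x,\xi)=\int_\R e^{-|\xi||x-t|}\widehat f(t,\xi)\dd t.
\end{equation}
Using $\int e^{-|\xi|t}\widehat f\dd t=0$, we rewrite the right side as
\[
\int_{-\infty}^xe^{-|\xi|(x-t)}\widehat f\dd t-e^{|\xi|x}J(\xi)+\int_\R\bigl(\theta(t-X)-1_{t<x}\bigr)e^{|\xi|(x-t)}\widehat f\dd t.
\]
We estimate these terms in $L^2(|\xi|\geq4)$. The first has norm at most $CW_\nu(x)$, by the theorems of Minkowski and Plancherel. The second is pointwise at most $C\exp(Ce^{\nu x}-|\xi|)$, by \eqref{J} and \eqref{young}.

For the third, choose a constant $C_2>1$ such that $W_\nu(X+1)\leq e^{(C_2-1)|\xi|}$ for all $|\xi|\geq4$, and split the integral at $x$ and $x+C_2$.
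\begin{itemize}
\item In the range $t<x$, only $X<t<x$ contributes. By \eqref{young}, this part is pointwise at most $C\exp(Ce^{\nu x}-|\xi|)$.
\item The range $x\leq t\leq x+C_2$ contributes at most $CW_\nu(x+C_2)$ to the norm.
\item In the range $t>x+C_2$, only $t<X+1$ contributes. This part is pointwise at most $Ce^{-|\xi|}$.
\end{itemize}
The proposition now follows from \eqref{uncertainty}.
\end{proof}

We draw two consequences. The first is a solvability statement.

\begin{corollary}\label{solve}
Let $\nu>0$ and $2\nu\rho(D)<\pi$. For every $g\in C_c^\infty(\R\times D)$ there is $u\in C^\infty(\R\times D)$ with $\Delta u=g$ and
\[
\int_{\R\times D}W_\nu|u|\leq C\int_\R\exp(Ce^{\nu x})\|g(x,\cdot)\|_{L^2}\dd x.
\]
\end{corollary}

\begin{proof}
By Proposition \ref{apriori}, the functional $\Delta\phi/W_\nu\mapsto\int g\phi$ is well defined on a subspace of $C_0(\R\times D)$, and its norm is at most the right side above. By the Hahn--Banach theorem it is given by a measure, which we write as $W_\nu u$. Then $\Delta u=g$ in the sense of distributions, and $u$ is smooth by ellipticity.
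\end{proof}

The second is a Phragm\'en--Lindel\"of principle for the Poisson equation.

\begin{corollary}\label{improve}
Let $0\leq\mu<\nu$ and $2\nu\rho(D)<\pi$. Let $\phi\in C^\infty(\R^{1+d})$ be supported in $[-b,\infty)\times K$, with $b>0$ and $K\subset D$ compact. Suppose that
\[
\phi=O(\exp(e^{\nu x})),\qquad\Delta\phi=O(\exp(ae^{\mu x}))
\]
for some $a\geq1$. Then $|\phi|+|\nabla\phi|=O(\exp(Ce^{\mu x}))$ for some $C>0$. In particular, $\phi$ is bounded if $\mu=0$.
\end{corollary}

\begin{proof}
At the centre of a unit ball $B$ we have $|\phi|+|\nabla\phi|\leq C(\|\phi\|_{L^2(B)}+\|\Delta\phi\|_{L^\infty(B)})$. Hence $\nabla\phi=O(\exp(Ce^{\nu x}))$, and it suffices to bound $\|\phi(x_0,\cdot)\|_{L^2}$ for $x_0\geq0$.

Fix $\nu'>\nu$ with $2\nu'\rho(D)<\pi$. Apply Proposition \ref{apriori}, with exponent $\nu'$, to a translate of $\theta(x-R)\phi$, and let $R\to\infty$. The terms containing derivatives of $\theta$ tend to zero, so for each $t\in\R$,
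\[
\|\phi(x_0,\cdot)\|_{L^2}\leq C\exp(Ce^{\nu'(x_0-t)})\sup_{x,y}\frac{|\Delta\phi(x,y)|}{W_{\nu'}(x-t)}.
\]
Put $\lambda=ae^{\mu x_0}$ and define $t\leq x_0$ by $e^{\nu'(x_0-t)}=\lambda$. Then $ae^{\mu x}\leq\lambda+e^{\nu'(x-t)}$ for all $x$, so the supremum is at most $Ce^{\lambda+3x_0}$. It follows that
\[
\|\phi(x_0,\cdot)\|_{L^2}\leq C\exp(Ce^{\mu x_0}+3x_0).
\]
This settles the case $\mu>0$.

If $\mu=0$, we have shown that $\widehat\phi(x,\xi)=O(e^{3x})$, and $f=\Delta\phi$ is bounded. For $|\xi|\geq4$, the two sides of \eqref{ode} differ by a linear combination of $e^{\pm|\xi|x}$ that is bounded at $-\infty$ and $O(e^{3x})$ at $+\infty$. So \eqref{ode} holds. Together with \eqref{uncertainty}, it bounds $\|\phi(x,\cdot)\|_{L^2}$ uniformly in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rungethm}]
We argue by duality, as in Malgrange's approximation theorem \cite{Ma}. Let $f$ be a measurable function that vanishes outside $(-a,\infty)\times D_1$, satisfies $|f|\leq\exp(ae^{\mu x})$, and annihilates $\cH_\mu(D_3)$. We must show that $f$ annihilates $\cH_\mu(D_2)$.

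Choose a base $D_4\Supset D_3$ and numbers $\mu<\nu<\nu'$ with $2\nu'\rho(D_4)<\pi$. Then $|f|\leq CW_\nu$. By the mean value property, any harmonic function $u$ on $\R\times D_3$ with $\int W_\nu|u|<\infty$ belongs to $\cH_\mu(D_3)$. For $g\in C_c^\infty(\R\times D_4)$, let $u_g$ be a solution of $\Delta u_g=g$ on $\R\times D_4$ with $\int W_\nu|u_g|<\infty$, and set
\[
\langle\phi,g\rangle=\int fu_g.
\]
This does not depend on the choice of $u_g$, and is therefore linear in $g$. By Corollary \ref{solve}, $\phi$ is a distribution satisfying
\begin{equation}\label{phi}
|\langle\phi,g\rangle|\leq C\int_\R\exp(Ce^{\nu x})\|g(x,\cdot)\|_{L^2}\dd x.
\end{equation}
We may take $u_{\Delta g}=g$, so $\Delta\phi=f$. If $g$ vanishes on $\R\times D_3$, then $u_g\in\cH_\mu(D_3)$ and $\langle\phi,g\rangle=0$. Thus $\phi$ is harmonic on the connected set $(\R\times D_4)\setminus([-a,\infty)\times\overline{D_1})$ and vanishes on an open part of it. Hence $\phi$ is supported in $[-a,\infty)\times\overline{D_1}$.

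Let $\varrho$ be a radial mollifier supported in a ball of radius less than $\operatorname{dist}(D_1,\partial D_2)$. By \eqref{phi}, $\phi*\varrho=O(\exp(e^{\nu'x}))$. Corollary \ref{improve} shows that $\phi*\varrho$ and its gradient are $O(\exp(Ce^{\mu x}))$. For $u\in\cH_\mu(D_2)$ we may therefore let $R\to\infty$ in the identity
\[
\int u\,\Delta\bigl(\theta(x-R)(\phi*\varrho)\bigr)=0.
\]
By the mean value property, the result is $0=\int u\,(f*\varrho)=\int uf$.
\end{proof}

\section{Proof of the main result}\label{proof}

In the implication (iii)$\implies$(iv) we use two arguments that Debrouwere, Van Boxstael, and Vindas \cite{DVV} applied to weighted spaces on planar strips. One derives a non-trivial kernel from solvability by unique continuation (\cite[Proposition 5.1]{DVV}, following Grothendieck). The other combines a weighted Runge theorem with the Mittag-Leffler procedure; here it allows us to reach the critical exponent itself.

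\begin{proof}[Proof of Theorem \ref{main}]
(iii)$\implies$(iv). Let $D_1\Subset D_2\Subset\cdots$ be bases exhausting $D$. Then $2\mu\rho(D_j)<\pi$ for all $j$. Choose $\nu>\mu$ with $2\nu\rho(D_3)<\pi$. Let $g$ be a test function with $\int g\neq0$, supported in a closed ball in $\R\times(D_3\setminus\overline{D_2})$. Let $u_1$ be the solution of $\Delta u_1=g$ on $\R\times D_3$ given by Corollary \ref{solve}. Its restriction to $\R\times D_2$ lies in $\cH_\mu(D_2)$. If this restriction were zero, unique continuation would force $u_1$ to vanish outside the ball, and then $\int g=\int\Delta u_1=0$. So $c=\|u_1\|_{1,D_1}>0$.

By Theorem \ref{rungethm}, we can successively choose $u_{j+1}\in\cH_\mu(D_{j+2})$ such that
\[
\|u_{j+1}-u_j\|_{j,D_j}\leq3^{-j}c,\qquad j\geq1.
\]
These norms increase with $j$, so the sequence $(u_j)_{j\geq k}$ converges in $\|\cdot\|_{k,D_k}$ for every $k$. By the mean value property, the limit $u$ is harmonic on $\R\times D$ and belongs to $\cH_\mu(D)$. It is non-zero, because $\|u-u_1\|_{1,D_1}\leq c/2$.

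(iv)$\implies$(i). Restrict to $x>0$. The restriction is non-zero by analyticity.

(i)$\implies$(iii). Suppose that $2\mu\rho(D)>\pi$ and that $u$ decays as in (i). We show that $u(\cdot,y_0)=0$ for every $y_0\in D$. After a translation, $y_0=0$. Apply Theorem \ref{push} with some $\mu'<\mu$ satisfying $2\mu'\rho(D)>\pi$, and let $L$, $K$, and $v=v_\eps$ be as given there.

Fix $x_0>L+2$ and put $\tilde u(x,y)=u(x+x_0,y)$. Take a smooth function $\chi(x,y)=\chi_1(x)\chi_2(y)$ that equals $1$ near $[-L,\infty)\times K$ and is supported in $[-L-1,\infty)\times K'$, with $K'\subset D$ compact. For large $R$,
\[
\tilde u(0)=-\int(\cN-v)\,\Delta\bigl(\theta(x-R)\chi\tilde u\bigr).
\]
By interior estimates, $\tilde u$ and $\nabla\tilde u$ are $O(\exp(-e^{\mu x}))$ on the support of $\chi$, whereas $v=O(\exp(e^{\mu'x}))$. So the terms containing derivatives of $\theta$ tend to zero as $R\to\infty$. The function $\Delta(\chi\tilde u)$ is integrable and vanishes on $[-L,\infty)\times K$. Therefore
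\[
|u(x_0,0)|\leq\eps\int|\Delta(\chi\tilde u)|.
\]
Since $\eps$ is arbitrary, $u(x_0,0)=0$ for all $x_0>L+2$. By analyticity, this holds for all $x_0>0$.

(iii)$\implies$(ii). Let $v$ and $K$ be as in (ii). Choose a base $D'\Subset D$ containing $K$, so that $2\mu\rho(D')<\pi$. Let $\chi$ be a product cut-off as above, equal to $1$ near $[0,\infty)\times K$ and supported in $[-1,\infty)\times K'$, with $K'\subset D'$ compact. Interior gradient estimates show that $\Delta(\chi v)$ is bounded. By Corollary \ref{improve}, with $(0,\mu)$ in place of $(\mu,\nu)$, the function $\chi v$ is bounded. Thus $v$ is bounded on $\R^{1+d}$, hence constant.

(ii)$\implies$(iii). Suppose that $2\mu\rho(D)>\pi$. We may assume that $0\in D$. Take $v$ from Theorem \ref{push} with $2\eps<\cN(-L-1,0)$. Outside $[-L,\infty)\times K$, the kernel $\cN$ is bounded and tends to zero at infinity. So $v$ is bounded there and is not constant. The function $v(x-L,y)$ violates (ii).
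\end{proof}

\begin{proof}[Proof of Corollary \ref{uniform}]
Let $2\mu\rho(D)>\pi$. Then (a) fails by Theorem \ref{main}. If $v$ violates (ii), then $v(x-1,y)$ violates (b), by interior gradient estimates and Liouville's theorem.

Let $2\mu\rho(D)<\pi$, and choose a base $D'\Supset D$ with $2\mu\rho(D')<\pi$. A small multiple of a non-zero element of $\cH_\mu(D')$ proves (a).

For (b), let $V$ be $v$ extended by zero outside $Z$. By Green's formula, $\Delta V$ is the sum of a single and a double layer on $\partial Z$ with bounded densities. Let $\chi$ be a test function that equals $1$ near the origin and is supported in a ball about it of radius less than $\operatorname{dist}(D,\partial D')$. Then $\Delta(\chi\cN)=\varrho-\delta_0$ for a test function $\varrho$, and
\[
V=V*\varrho-(\chi\cN)*\Delta V.
\]
The first term has the bounded Laplacian $\varrho*\Delta V$, so it is bounded by Corollary \ref{improve}. The second term is bounded on $Z$ by convexity. Indeed, the area of $\partial Z$ inside a ball of radius $t$ is at most $Ct^d$, and for a pole in $Z$ the normal derivative of $\cN$ on $\partial Z$ has constant sign and total mass at most $1$. Hence $v$ is bounded.
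\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} I.~S. Arshon, \emph{On the decrease of harmonic functions of three variables}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{29} (1965), 1283--1294.

\bibitem{A2} I.~S. Arshon, \emph{On the decrease of harmonic functions of three variables in a solid of revolution}, Math. USSR-Izv. \textbf{2} (1968), 725--733.

\bibitem{AE1} I.~S. Arshon and M.~A. Evgrafov, \emph{On the growth of functions, harmonic in a cylinder and bounded on its surface together with the normal derivative}, Dokl. Akad. Nauk SSSR \textbf{142} (1962), 762--765.

\bibitem{AE2} I.~S. Arshon and M.~A. Evgrafov, \emph{An example of a function harmonic in the whole space and bounded outside a circular cylinder}, Dokl. Akad. Nauk SSSR \textbf{143} (1962), 9--10.

\bibitem{AE3} I.~S. Arshon and M.~A. Evgrafov, \emph{On the growth of harmonic functions of three variables}, Dokl. Akad. Nauk SSSR \textbf{147} (1962), 755--757.

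\bibitem{AI} I.~S. Arshon and M.~A. Iglitskii, \emph{On the decrease of harmonic functions in a cylinder}, Dokl. Akad. Nauk SSSR \textbf{152} (1963), 775--778.

\bibitem{BH} A. Borichev and H. Hedenmalm, \emph{Completeness of translates in weighted spaces on the half-line}, Acta Math. \textbf{174} (1995), 1--84.

\bibitem{Ch} I.~A. Chegis, \emph{A Phragm\'en--Lindel\"of type theorem for functions harmonic in a rectangular cylinder}, Dokl. Akad. Nauk SSSR \textbf{136} (1961), 556--559.

\bibitem{DVV} A. Debrouwere, Q. Van Boxstael, and J. Vindas, \emph{On the surjectivity of the Cauchy-Riemann and Laplace operators on weighted spaces of smooth functions}, arXiv preprint, 2025.

\bibitem{EC} M.~A. Evgrafov and I.~A. Chegis, \emph{Generalization of the Phragm\'en--Lindel\"of theorem on analytic functions to harmonic functions in space}, Dokl. Akad. Nauk SSSR \textbf{134} (1960), 259--262.

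\bibitem{Ho73} L. H\"ormander, \emph{On the existence of real analytic solutions of partial differential equations with constant coefficients}, Invent. Math. \textbf{21} (1973), 151--182.

\bibitem{HoSCV} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{HoI} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{Le} A.~F. Leont'ev, \emph{Theorems of Phragm\'en--Lindel\"of type for harmonic functions in a cylinder}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963), 661--676.

\bibitem{Ma} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1956), 271--355.

\bibitem{Me} S.~N. Mergelyan, \emph{Harmonic approximation and approximate solution of the Cauchy problem for the Laplace equation}, Uspekhi Mat. Nauk \textbf{11} (1956), no.~5, 3--26.

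\bibitem{Po} E.~A. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. \textbf{52}, Part 1, Amer. Math. Soc., Providence, RI, 1991, 163--171.

\bibitem{St} P. Steinhagen, \emph{\"Uber die gr\"o\ss te Kugel in einer konvexen Punktmenge}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 15--26.

\end{thebibliography}

\end{document}
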